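# Exact spreading laws in the fractional Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an initially localized excitation spreads in the one-dimensional Anderson model with a fractional Laplacian of order $s$, at any disorder width. For $1/4<s<1$ all modes are localized, yet the disorder-averaged mean square displacement (MSD) grows as $C_*t^{(2-2s)/(1+2s)}$, with an explicit $C_*>0$. We also obtain the scaling form of the averaged profile. A single sample behaves differently. Almost surely, its MSD is bounded for $s>1/2$, and its time average grows with exponent $2-4s$ for $1/4<s\le1/2$. For $s\le1/4$ the time-averaged MSD is infinite. The growth of the MSD therefore requires no extended states.

## 1. Introduction

Disorder stops the motion of a wave along a chain with short-range couplings [1]. All modes are localized, and the MSD of an excitation stays bounded. With long-range couplings these two properties can separate, because an excitation can reach a distant resonant mode in one jump.

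The discrete fractional Laplacian [2] provides such couplings, decaying as $|n|^{-1-2s}$. Molina [3] studied the resulting Anderson model numerically. He found a saturating MSD at large $s$ and a growing one at smaller $s$, and proposed a small population of extended states as the cause.

Rigorous work has concentrated on localization. At strong disorder, power-law localization and bounds on position moments are available [4–8]. For the whole spectrum at arbitrary disorder, pure point spectrum was proved for couplings $|n|^{-r}$ with $r>8$ in [9], and recently with $r>3/2$ by Jiang and Shi [10]. The latter work shows that $|n|^\tau\psi\in\ell^2$ for every mode $\psi$ and every $\tau<r-3/2$. To our knowledge, no growth law for the MSD has been proved, even at strong disorder.

In this work we prove such laws for every disorder width. The physical mechanism is that of resonant pairs, due to Mott [11] and used for power-law couplings by Levitov [12]. The associated length $(\text{frequency})^{-1/r}$ appears heuristically in [13]. The main new estimate says that the effective coupling between two distant sites is bounded by the bare coupling in every moment. This makes the pair picture asymptotically exact.

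## 2. The model

Consider the model of [3] on the infinite chain, with unit hopping and with a constant energy removed:
$$H=V-K,\qquad (K\psi)(x)=\sum_yK(x-y)\psi(y),$$
where $K(0)=0$ and
$$K(n)=\kappa\,\frac{\Gamma(|n|-s)}{\Gamma(|n|+1+s)},\qquad \kappa=\frac{4^s\,\Gamma(s+1/2)}{\sqrt\pi\,|\Gamma(-s)|}.$$
The $V_x$ are independent and uniform on $[-W,W]$, with density $\rho=1/(2W)$. We have $K(n)\sim\kappa|n|^{-\alpha}$ with $\alpha=1+2s$. The dispersion of $-K$ is $\omega(k)=|2\sin(k/2)|^{2s}-\sum_nK(n)$.

For $\psi_t=e^{-itH}\delta_0$, define
$$M(t)=\sum_nn^2|\psi_t(n)|^2,\quad P_T(n)=\frac2T\int_0^\infty e^{-2t/T}|\psi_t(n)|^2dt,\quad \bar M(T)=\sum_nn^2P_T(n).$$
Let $z=E+i\eta$ with $\eta>0$, let $G=(H-z)^{-1}$, and let $G_\Lambda$ be the resolvent of the restriction of $H$ to $\Lambda$. We write $X$ for the position operator, $\langle x\rangle=\max(1,|x|)$, and $\|\cdot\|$ for the $\ell^2$ or operator norm. Constants $C$ and $c_0$ are positive and may change from line to line.

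Since $G\delta_0=i\int_0^\infty e^{izt}\psi_t\,dt$, Plancherel's identity and Jensen's inequality give
$$P_{1/\eta}(n)=\frac\eta\pi\int|G(0,n)|^2dE,\qquad \eta^2\|XG\delta_0\|^2\le\bar M(2/\eta).\tag{1}$$

We use four published facts.

* **(F1)** [14] Let $Z$ be a matrix on a subset of $\mathbb Z$, with $|Z(x,y)|\le C\langle x-y\rangle^{-\alpha}$ and $\|Z^{-1}\|\le C$. Then $|Z^{-1}(x,y)|\le C'\langle x-y\rangle^{-\alpha}$, where $C'$ depends only on $C$ and $\alpha>1$.
* **(F2)** [15, Lemma 3.1] If $\operatorname{Im}Z<0$, the set of real $\tau$ with $\|F(Z+\tau)^{-1}\phi\|>u$ has measure at most $C\|F\|_{HS}\|\phi\|/u$. Here $F$ is a matrix, $\phi$ is a vector, and $HS$ denotes the Hilbert–Schmidt norm.
* **(F3)** [16] If $\lim_{\eta\to0}\|G\delta_0\|<\infty$ almost surely for almost every $E$, then the spectrum is almost surely pure point.
* **(F4)** [17] One has $\mathbb E\operatorname{Im}G(x,x)\le\pi\rho$, and $\mathbb E\det(\operatorname{Im}G|_{\{x,y\}})\le\pi^2\rho^2$ for $x\ne y$.

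## 3. Results

For $1/4<s<1$ we shall see that the spectrum is pure point. Let $\psi_j$ be the normalized nonzero projections of $\delta_0$ on the eigenspaces, with energies $E_j$. They are summable, and we put $A_j=|\sum_x\psi_j(x)|$. The density of states resolved in this overlap is the family of measures $\nu_E$ defined by
$$\mathbb E\sum_j\psi_j(0)^2F(E_j,A_j)=\int dE\int F(E,A)\,\nu_E(dA).$$

**Theorem.** *Fix any $W>0$. In (a)–(c), assume $1/4<s<1$.*

*(a) For $n\neq0$ and $T\ge1$, $\mathbb EP_T(n)\le CK(n)\min(1,TK(n))$. As $|n|$ and $T$ tend to infinity in any manner,*
$$\mathbb EP_T(n)\sim K(n)\,\Phi(TK(n)),\qquad \Phi(\tau)=\pi\int dE\iint\frac{\tau A^2A'^2\,\nu_E(dA)\,\nu_E(dA')}{\sqrt{1+\tau^2A^2A'^2}}.$$

*(b) Put $\beta=(2-2s)/(1+2s)$. Without any time average, $\mathbb EM(t)\sim C_*t^\beta$ as $t\to\infty$, where*
$$C_*=\frac{2^\beta\pi\kappa^{1+\beta}}{\alpha\,\Gamma(1+\beta)}\,B\Big(\frac{1-\beta}2,\frac\beta2\Big)\int\Big(\int A^{1+\beta}\nu_E(dA)\Big)^2dE\in(0,\infty)$$
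*and $B$ is Euler's beta function.*

*(c) Almost surely, $\sup_tM(t)<\infty$ if $s>1/2$, and*
$$\lim_{T\to\infty}\frac{\log\bar M(T)}{\log T}=2-4s\qquad\text{if } 1/4<s\le1/2.$$

*(d) If $0<s\le1/4$, then $\bar M(T)=\infty$ for every $T>0$ and every realization.*

We examine first the spectrum, then the extent of the modes, and finally the dynamics. Until Sec. 3.6 we assume $3/2<\alpha<3$.

### 3.1. The spectrum

**Proposition 1.** *For every $\theta\in(0,1)$, uniformly in $z$ and in finite or infinite intervals $\Lambda$,*
$$\mathbb E|G_\Lambda(x,y)|^\theta\le C\langle x-y\rangle^{-\alpha\theta}.\tag{2}$$

The proof uses barriers, as in [9,18]. Their elimination by a Schur complement, the averaging through Fisher information, and the use of block fractional moments follow [10]. We need the full decay exponent and $\theta$ arbitrarily close to one, so we give the argument in full.

*Step 1: barriers.* Fix a real $E_0$. We first find a periodic $v$, with $\|v\|_\infty<W$, such that $Z=v-K-E_0$ is invertible.

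If $E_0$ is outside the range of $\omega$, take $v=0$. Otherwise choose $k_0\in\pi\mathbb Q\cap(0,\pi)$, $k_0\ne\pi/2$, with $|\omega(k_0)-E_0|<W/2$, and set
$$v(x)=E_0-\omega(k_0)+2w\cos(2k_0x).$$
On the momenta $q\pm k_0$, with $q$ in a small fixed neighborhood of zero, the compression of $Z$ consists of $2\times2$ matrices. Their off-diagonal entries are $w$, and their diagonal entries are $d_\pm=\pm\omega'(k_0)q+O(q^2)$. Since $|d_++d_-|\le|d_+-d_-|/2$, their eigenvalues have modulus at least $w/2$. On the other momenta $|\omega-\omega(k_0)|$ is bounded below, so eliminating them gives a correction $O(w^2)$. Thus $Z$ is invertible for small $w>0$.

Cutting the chain between $-1$ and $0$ is a Hilbert–Schmidt perturbation. The two half-line operators therefore have discrete spectrum near zero. Adding a small constant to $v$ makes both invertible.

Now let $\ell$ be a large multiple of the period. Split a vector on $[0,\ell)$ as $\chi\psi+(1-\chi)\psi$, with $\chi$ decreasing linearly from one to zero on the middle third. Both $\|[K,\chi]\|$ and the coupling of each piece to the exterior of the opposite end tend to zero with $1/\ell$. The half-line bounds then give $\|Z_{[0,\ell)}^{-1}\|\le1/(4\gamma)$, with $\gamma>0$ independent of $\ell$. We may assume $\|v\|_\infty+\gamma<W$.

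Call a cell $[j\ell,(j+1)\ell)$ a *barrier* if $|V-v|\le\gamma$ on it. This has probability $p=(\gamma/W)^\ell$. Let $\mathcal D\subset\Lambda$ be a union of barriers at mutual distances at least $\ell$. For large $\ell$ and $|z-E_0|\le\gamma$ we have $\|G_{\mathcal D}\|\le1/\gamma$. On $\Lambda\setminus\mathcal D$, the function $G_\Lambda$ is the inverse of $V-z-K'$, where by (F1)
$$K'=K+KG_{\mathcal D}K,\qquad \operatorname{Im}K'\ge0,\qquad |K'(x,y)|\le C\langle x-y\rangle^{-\alpha}.\tag{3}$$
The constant does not depend on $\ell$.

*Step 2: averaging over a block.* On a finite set, let $h_x>0$ with $\sum h_x^2\le C$, and let $\operatorname{Im}Z<0$. We claim that, for $2/3\le\theta<1$,
$$\mathbb E\|F(Z+V)^{-1}\phi\|^\theta\le C\,\|Fh^{-1/2}\|_{HS}^\theta\,\|h^{-1/2}\phi\|^\theta.\tag{4}$$

Take a smooth partition of unity $\sum_i\chi_i^2=1$ on $(-W,W)$, refined dyadically towards the endpoints. It writes the uniform law as a mixture of smooth densities. The component on scale $\delta$ has weight $O(\delta)$ and Fisher information $O(\delta^{-2})$. Condition on the component chosen at each site, of scale $\delta_x$, and put $\zeta_x=h_x\delta_x^\theta$.

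Let $\varrho$ be the conditional joint density. The scores of the different sites are independent and centered, so
$$\int|\partial_\zeta\varrho|\le CI^{1/2},\qquad I=\sum_xh_x^2\delta_x^{-2(1-\theta)}.$$
On each line $V+\tau\zeta$, the maximum of $\varrho$ is at most its total variation. Applying (F2) on these lines bounds the conditional $\theta$-moment by
$$CI^{\theta/2}\,\|F\zeta^{-1/2}\|_{HS}^\theta\,\|\zeta^{-1/2}\phi\|^\theta.$$
Since $\mathbb E\delta_x^{-\theta}<\infty$, Minkowski's inequality bounds $I$ in $L^{\theta/(2-2\theta)}$. Moreover $\mathbb E\|\zeta^{-1/2}\phi\|^2\le C\|h^{-1/2}\phi\|^2$, and likewise for $F$. Hölder's inequality with exponents $1/(1-\theta)$, $2/\theta$, $2/\theta$ proves (4).

*Step 3: expansion in blocks.* By (F1) and compactness, it suffices to treat $|z-E_0|\le\gamma$. By Jensen's inequality and Fatou's lemma, we may take $\theta\ge2/3$ and $\Lambda$ finite.

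Put $L=m\ell$. Scan the $m$ cells of each window $[2jL,(2j+1)L)$ from left to right. Let $N_j$ be the number of cells before the first barrier, and put that barrier into $\mathcal D$. If there is none, set $N_j=m$ and cut the chain at the right end of the window. A window that contains $x$ or $y$, or is not inside $\Lambda$, is not scanned. It is cut at its right end and given $N_j=0$. At most four such windows meet $\Lambda$.

The remaining sites form blocks $B_j$ of lengths between $L$ and $3L$, where $B_j$ ends at the cut of window $j$. Condition on all $N_j$ and on $V|_{\mathcal D}$. The blocks are then independent, and the law on $B_j$ has density at most $(1-p)^{-N_j}$ relative to the uniform law.

Apply (4) with some $\theta'\in(\theta,1)$, and use Jensen's inequality. This gives (4) for the conditional law on $B_j$, with the extra factor $w_j=(1-p)^{-N_j\theta/\theta'}$. The $w_j$ are independent, and in a scanned window
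$$\mathbb Ew_j\le1+\frac1{1-\theta/\theta'},\qquad \mathbb E[w_j;N_j=m]=(1-p)^{m(1-\theta/\theta')}.\tag{5}$$

Write $\alpha=3/2+4\epsilon$. On each block take $h_x=d_x^{-1/2-2\epsilon}$, where $d_x$ is the distance to the complement of the block. Summing (3) gives
$$k_{ij}:=\|h^{-1/2}1_{B_i}K'1_{B_j}h^{-1/2}\|_{HS}\le C\ell^{-2\epsilon}|i-j|^{-\alpha}.\tag{6}$$
Indeed, across one barrier the square is at most
$$C\sum_{d,d'\ge1}(dd')^{1/2+2\epsilon}(d+d'+\ell)^{-2\alpha}\le C\ell^{-4\epsilon},$$
and for $|i-j|\ge2$ it is at most $CL^{3+4\epsilon}(L|i-j|)^{-2\alpha}$. The only exception to (6) is a pair of neighbors with no barrier between them, for which $k_{j,j+1}\le C$.

Iterating the resolvent identity writes $G_\Lambda(x,y)$ as a sum over self-avoiding sequences $j_0,\dots,j_k$ from the block of $x$ to the block of $y$. The terms are
$$\langle\delta_x,R_0K'R_1\cdots K'R_k\delta_y\rangle.$$
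Here $R_i$ is the diagonal block at $B_{j_i}$ of the inverse of $V-z-K'$, after the previously visited blocks have been removed. It has the form $(Z+V)^{-1}$, with $\operatorname{Im}Z<0$ and $Z$ independent of the potential on $B_{j_0},\dots,B_{j_i}$. Averaging over these blocks in order bounds the conditional $\theta$-moment of the term by
$$(h_xh_y)^{-\theta/2}\prod_{i=0}^kCw_{j_i}\prod_{i=1}^kk_{j_{i-1}j_i}^\theta.$$

A step between $B_j$ and $B_{j+1}$ occurs at most once, and it requires a visit to $B_j$. Hence, by (5) and (6), each step contributes $C\lambda|j_i-j_{i-1}|^{-\alpha\theta}$ after averaging over the $N_j$, where
$$\lambda=\ell^{-2\epsilon\theta}+(1-p)^{m(1-\theta/\theta')}.$$
The unscanned windows cost at most a factor $\lambda^{-4}$. Choose $\ell$ and then $m$ large, so that $\lambda$ is small. Since $\alpha\theta>1$, the convolution square of $\langle j\rangle^{-\alpha\theta}$ is at most $C\langle j\rangle^{-\alpha\theta}$. The sum over sequences is thus a convergent geometric series, which proves (2). ∎

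We next collect the consequences of (2). Put
$$\varphi_z=G\delta_0/G(0,0),\qquad \sigma_z=z+(K\varphi_z)(0).$$
Neither depends on $V_0$. They satisfy $G(0,0)=(V_0-\sigma_z)^{-1}$ and $\operatorname{Im}\sigma_z=\eta\|\varphi_z\|^2$.

For almost every $E$, the boundary values at $\eta=0$ exist almost surely, with $G(0,0)\ne0$ and $\sigma_E\ne\pm W$. This is because a nonconstant Herglotz function takes any given boundary value only on a null set. By (2), used with two different exponents, $G\delta_0$ converges in $\ell^1$ in probability. Therefore
$$\|\varphi_{E+i\eta}-\varphi_E\|_1\to0\quad\text{in probability},\tag{7}$$
and $\sigma_E$ is real. Since $\|G\delta_0\|$ is monotone in $\eta$, (F3) gives pure point spectrum.

Let $\chi_E$ be the indicator of $|\sigma_E|<W$. The integral $\pi^{-1}\int_{-W}^W\operatorname{Im}(v-\sigma_z)^{-1}dv$ tends boundedly to $\chi_E$. Hence, for any $F\ge0$ depending on the energy and on the potential away from $0$,
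$$\mathbb E\sum_j\psi_j(0)^2F(E_j)=\rho\int\mathbb E[\chi_EF(E)]\,dE.\tag{8}$$
In particular, $\chi_E$ vanishes outside a bounded set of energies. Also $\varphi_{E_j}=\psi_j/\psi_j(0)$. So $\nu_E$ is the law of $A_E=|\sum_x\varphi_E(x)|/\|\varphi_E\|$, weighted by $\rho\chi_E$.

Following [19], consider $Q(n)=\sum_j|\psi_j(0)\psi_j(n)|$. It dominates $|\langle\delta_n,F(H)\delta_0\rangle|$ whenever $|F|\le1$. Hölder's and Bessel's inequalities give
$$Q(n)^{2-\theta}\le\sum_j\psi_j(0)^2|\varphi_{E_j}(n)|^\theta.$$
When $\chi_E=1$ we have $|\varphi_E(n)|\le2W|G(0,n)|$. By (8) and (2), with $\theta$ close to one,
$$\mathbb EQ(n)\le C_\epsilon\langle n\rangle^{-\alpha+\epsilon}\qquad\text{for every }\epsilon>0.\tag{9}$$
Thus $Q$ is summable, and we may sum $\delta_0=\sum_j\psi_j(0)\psi_j$ over all sites. It follows that
$$\text{almost surely, }A_j>0\text{ for some }j.\tag{10}$$

### 3.2. The extent of the modes

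Estimate (2) concerns moments below one, whereas the MSD needs second moments. The next lemma bridges this gap. It is a multiscale argument in the spirit of [20].

Let $I$ be an interval of $\ell$ sites with midpoint $m$, and let $I^*$ be its union with its two neighboring translates. For $x\in I$ put
$$r(x)=\sum_{u\in I^*}|G_{I^*}(x,u)|\,(\ell/d(u))^\alpha,\qquad d(u)=\operatorname{dist}(u,\mathbb Z\setminus I^*).$$
For $y\notin I^*$ we have $\operatorname{dist}(y,I)\le3|u-y|\,\ell/d(u)$. So if $(H-z)\psi=0$ on $I^*$, then
$$|\psi(x)|\le Cr(x)\sum_{y\notin I^*}\operatorname{dist}(y,I)^{-\alpha}|\psi(y)|,\qquad x\in I.\tag{11}$$
Since $d(u)+|x-u|\ge\ell$, estimate (2) gives $\mathbb Er(x)^{9/10}\le C$.

Call $I$ *good* if
$$\sum_{x\in I}\langle x-m\rangle^{-3/4}r(x)\le\ell^{1/2}.$$
This depends only on $V|_{I^*}$, and it implies $\sum_Ir\le\ell^{5/4}$. Markov's inequality gives
$$\mathbb P(I\text{ is bad})\le C\ell^{\,1-27/40-9/20}=C\ell^{-1/8}.\tag{12}$$

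**Lemma 2.** *Let $S$ consist of one or two sites. There is a random variable $Y$, with every moment bounded uniformly in $S$ and $z$, such that $\|\psi\|_1\le Y\|\psi\|$ for all $\psi\in\ell^1$ solving $(H-z)\psi=0$ outside $S$.*

*Proof.* Consider the good dyadic intervals $I$ with $I^*\cap S=\emptyset$. By (11), those of length $\ell$ together carry at most $C\ell^{5/4-\alpha}\|\psi\|_1$ of the $\ell^1$ norm. Fix a power of two $\ell_0$ such that these bounds, summed over dyadic $\ell\ge\ell_0$, total at most $\|\psi\|_1/2$. Let $\mathcal B$ be the set of sites lying in no such interval of length at least $\ell_0$. Then
$$\|\psi\|_1\le2\sum_{x\in\mathcal B}|\psi(x)|\le2|\mathcal B|^{1/2}\|\psi\|.$$
It remains to bound the moments of $|\mathcal B|$.

The maximal dyadic intervals $J$ with $|J|\ge\ell_0$ and $J^*\cap S=\emptyset$ cover all but $6\ell_0$ sites. There are at most twelve of each length. Fix one, of length $L$, and fix $\epsilon\in(0,1)$. We may assume $L^\epsilon\ge\ell_0$.

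Let $R$ be a power of two in $[L^{\epsilon/16},2L^{\epsilon/16})$. Divide $J$ repeatedly into $R$ equal parts, as long as the parts have length at least $L^\epsilon$. There are at most $16/\epsilon$ generations.

Among the children of one interval, those with indices congruent modulo three are independent. By (12), more than $3N$ children are bad with probability at most
$$3(CRL^{-\epsilon/8})^N\le C_NL^{-\epsilon N/16}.$$
A site of $\mathcal B$ lies in a bad interval in every generation. So, except with probability $CL^{1-\epsilon N/16}$,
$$|\mathcal B\cap J|\le(3N)^{16/\epsilon}RL^\epsilon\le CL^{2\epsilon}.$$

Taking $N$ large shows that $|\mathcal B\cap J|$ has $L^{2q}$ norm at most $CL^{2\epsilon}$. It vanishes unless $J$ itself is bad. By (12) and the Cauchy–Schwarz inequality, its $L^q$ norm is at most $CL^{2\epsilon-1/(16q)}$. For $\epsilon=1/(64q)$ this is summable over dyadic $L$. ∎

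By (7) and Fatou's lemma, all moments of $A_E$ are bounded uniformly in $E$. Together with (10), this shows that $0<C_*<\infty$ and that $\Phi(\tau)$ is comparable to $\min(1,\tau)$.

### 3.3. The averaged profile

By reflection symmetry we take $n>0$. Let $f$ and $g$ be the $\ell^2$ solutions of $(H-z)\psi=0$ outside $S=\{0,n\}$ with
$$f(0)=g(n)=1,\qquad f(n)=g(0)=0.$$
They do not depend on $V_0$ or $V_n$. They are combinations of $G\delta_0$ and $G\delta_n$, hence almost surely summable. We have
$$G|_S=\begin{pmatrix}V_0-a&-c\\-c&V_n-b\end{pmatrix}^{-1},$$
where $a=z+(Kf)(0)$, $b=z+(Kg)(n)$, and $c=(Kf)(n)=(Kg)(0)$.

Use subscripts $1$ and $2$ for real and imaginary parts. Taking the imaginary part of $\langle\psi,(H-z)\psi\rangle$ on the span of $f$ and $g$ gives
$$a_2=\eta\|f\|^2,\qquad b_2=\eta\|g\|^2,\qquad c_2=\eta\langle f,g\rangle.$$
Let $D$ be the Gram determinant of $f,g$. We define the *effective coupling* as $\hat c=|c|/\sqrt D$.

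**Lemma 3.** *For every $q<\infty$, $\mathbb E\hat c^{\,q}\le C_qK(n)^q$, uniformly in $z$.*

*Proof.* Summing $g(H-z)f-f(H-z)g$ over $x\le m$, for any $0\le m<n$, gives
$$c=\sum_{x\le m<y}K(x-y)\,[f(x)g(y)-g(x)f(y)].\tag{13}$$
If $f,g$ are replaced by an orthonormal basis of their span, the modulus of the right side becomes $\hat c$. Both basis vectors have $\ell^1$ norm at most $Y$. In particular, $\hat c\le CY^2$.

Suppose now that $m$ is the midpoint of a good interval $I$ of length $\ell$, with $I^*\subset(0,n)$. Pairs $x,y$ that are not both in $I$ have $K(x-y)\le C\ell^{-\alpha}$. For pairs in $I$, use (11) and
$$K(x-y)\le C\langle x-m\rangle^{-3/4}\langle y-m\rangle^{-3/4}.$$
These pairs contribute at most $C\ell^{1-2\alpha}Y^2$. Hence $\hat c\le C\ell^{-\alpha}Y^2$.

For fixed $N$ and large $n$, place $N$ disjoint intervals $I^*$ in $(0,n)$, with $\ell=\lfloor n/4N\rfloor$. All are bad with probability at most $C_Nn^{-N/8}$. Choose $N\ge16q\alpha$, and use Lemma 2 and the Cauchy–Schwarz inequality. ∎

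*Proof of (a).* The integral over the two site energies can be done exactly. With $x=v-a_1$,
$$\int_{\mathbb R}\frac{dw}{|(v-a)(w-b)-c^2|^2}=\frac{\pi}{b_2(x+c_1c_2/b_2)^2+\Delta/b_2},\tag{14}$$
where
$$\Delta=(a_2b_2+c_1^2)(a_2b_2-c_2^2)=(\eta^2D+|c|^2)\,\eta^2D.$$
A further integration over $v$ gives $\pi^2/\sqrt\Delta$. Therefore
$$\frac\eta\pi\,\mathbb E_{V_0,V_n}|G(0,n)|^2=\pi\rho^2\,\frac{\hat c^{\,2}}{\sqrt{\eta^2+\hat c^{\,2}}}\;\Pi.\tag{15}$$
Here $\Pi\in[0,1]$ is the fraction of the double integral that comes from $[-W,W]^2$.

Set $\eta=1/T$. By Lemma 3, the expectation of (15) is at most $CK(n)\min(1,TK(n))$. For $|E|$ above a fixed constant, the Neumann series gives $|G(0,n)|\le CK(n)/E^2$. These energies contribute only $O(\eta K(n)^2)$ to (1). This proves the upper bound. It also shows that they are negligible in the limit.

Now fix an $E$ for which (7) holds, and let $n,T\to\infty$. All limits in this paragraph are in probability. A prime denotes the quantity centered at $n$ instead of $0$. We have
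$$f=\frac{\varphi_z-\varphi_z(n)\varphi'_z}{1-\varphi_z(n)\varphi'_z(0)},$$
and a symmetric formula for $g$. By (7), $\|f-\varphi_E\|_1\to0$ and $\|g-\varphi'_E\|_1\to0$. Consequently $a-\sigma_E$, $b-\sigma'_E$ and $\sqrt D-\|\varphi_E\|\|\varphi'_E\|$ all tend to zero.

Use (13) with a central interval $I$ of length $\lfloor n/4\rfloor$, which is good with probability tending to one. The pairs in $I$ contribute $O(n^{1-2\alpha})\|f\|_1\|g\|_1$, which is negligible compared with $K(n)$. For the other pairs, $K(x-y)/K(n)$ is bounded, and it tends to one when $x$ and $y-n$ are fixed. Thus
$$\hat c/K(n)-A_EA_E'\to0.$$

By (14), the normalized weight of $v$ is a Cauchy distribution. Its center is within $|c|\,\|f\|$ of $a_1$, and its width is at most $\sqrt{D(\eta^2D+|c|^2)}$. Both quantities tend to zero, and the same holds for $w$. Since $\sigma_E\ne\pm W$, we obtain $\Pi-\chi_E\chi'_E\to0$.

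The shift on independent variables is mixing, so $(A_E,\chi_E)$ and $(A'_E,\chi'_E)$ are asymptotically independent. Pass to any subsequence on which $\tau=TK(n)$ converges in $[0,\infty]$. The functions
$$u\mapsto\frac{\tau u^2}{\min(1,\tau)\sqrt{1+\tau^2u^2}}$$
then converge locally uniformly and are bounded by $u+u^2$. Lemma 3 with $q=4$ allows us to take expectations in (15). Dominated convergence in $E$ gives
$$\mathbb EP_T(n)=K(n)\,[\Phi(\tau)+o(\min(1,\tau))],$$
which is (a). ∎

### 3.4. The average MSD

*Proof of (b).* Put $n=(\kappa T)^{1/\alpha}x$ in the sum defining $\bar M$. By (a), the rescaled summand is dominated by $Cx^2\min(|x|^{-\alpha},|x|^{-2\alpha})$, which is integrable because $3/2<\alpha<3$. Since $1+\beta=3/\alpha$,
$$\mathbb E\bar M(T)\sim\frac2\alpha\,\kappa^{1+\beta}T^\beta\int_0^\infty\tau^{-1-\beta}\Phi(\tau)\,d\tau=C_*\,\Gamma(1+\beta)\,(T/2)^\beta.\tag{16}$$
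Here we used
$$\int_0^\infty\frac{\tau^{-\beta}u^2\,d\tau}{\sqrt{1+\tau^2u^2}}=\frac{u^{1+\beta}}2\,B\Big(\frac{1-\beta}2,\frac\beta2\Big).$$

It remains to remove the time average. The functional $\mathcal T(F)=\mathbb E\langle\delta_0,F\delta_0\rangle$ is a trace on bounded translation-covariant operators. Let $O_t=e^{itH}e^{-ikX}e^{-itH}e^{ikX}$. Cyclicity gives $\mathcal T(O_{t-u})=\mathcal T(O_u^*O_t)$, so $\mathcal T(O_t)$ is positive definite in $t$. By Bochner's theorem there is a probability measure $p_k$ on $[0,\infty)$ with
$$\mathbb E\sum_n(1-\cos kn)|\psi_t(n)|^2=\int(1-\cos t\lambda)\,p_k(d\lambda).$$
Expanding at $t=0$ gives $\int\lambda^2dp_k\le k^2\sum_nn^2K(n)^2$, and the sum is finite. Let $\mu$ be a vague limit point of $k^{-2}\lambda^2p_k$ as $k\to0$. Then
$$\mathbb EM(t)=\int\frac{2(1-\cos t\lambda)}{\lambda^2}\,\mu(d\lambda),\qquad \mathbb E\bar M(T)=\int\frac{2\,\mu(d\lambda)}{\lambda^2+4/T^2}.\tag{17}$$

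We finish with Karamata's scaling argument. By (16) and (17), $\mu([0,y])\le Cy^{2-\beta}$ for all $y>0$. The measures $\mu_t(\cdot)=t^{2-\beta}\mu(\cdot/t)$ obey the same bound, so $\int_R^\infty\lambda^{-2}d\mu_t\le CR^{-\beta}$.

For every $y>0$, (16) also shows that $\int(\lambda^2+y^2)^{-1}d\mu_t$ tends to a fixed multiple of $y^{-\beta}$. Uniqueness of the Stieltjes transform implies that $\mu_t$ converges vaguely to a multiple of $\lambda^{1-\beta}d\lambda$. Hence
$$t^{-\beta}\,\mathbb EM(t)=\int2(1-\cos\lambda)\,\lambda^{-2}\,d\mu_t$$
converges. The time average of $t^\beta$ is $\Gamma(1+\beta)(T/2)^\beta$, so (16) identifies the limit as $C_*$. ∎

The measure $\mu$ is an infinite-temperature analogue of the conductivity measure of [21]. The proof shows that $\mu([0,\lambda])$ is asymptotic to a positive multiple of $\lambda^{3-3/\alpha}$ as $\lambda\to0$. This is a power-law form of Mott's formula.

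### 3.5. The MSD of a single sample

*Proof of (c), upper bounds.* We have $M(t)\le(\sum_n|n|Q(n))^2$. For $\alpha>2$ this is almost surely finite by (9).

For $\alpha\le2$, write
$$\bar M(T)\le\Big(\sum_{|n|\le T}|n|Q(n)\Big)^2+\sum_{|n|>T}n^2P_T(n).$$
By (9), the sum in parentheses has expectation at most $CT^{2-\alpha+\epsilon}$. By (a), the last sum has expectation at most $CT^{4-2\alpha}$. Markov's inequality and the Borel–Cantelli lemma give $\bar M(T)\le T^{4-2\alpha+o(1)}$ along powers of two. Since $T\bar M(T)$ is increasing, this holds for all $T\to\infty$. Note that $4-2\alpha=2-4s$.

*Proof of (c), lower bound.* We construct distant approximate modes that resonate with a mode at the origin.

Fix an $E$ for which (7) holds and $\mathbb P(\chi_E=1,A_E>0)>0$. Constants may now depend on $E$. Put $R=\lfloor1/\eta\rfloor$, and let $1_R$ be the indicator of $[-R,R]$. We have $\|[K,1_R]\delta_y\|\le C\langle|y|-R\rangle^{1/2-\alpha}$. For $\theta$ near one, (2) therefore gives
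$$\mathbb E\|[K,1_R]G\delta_0\|^\theta\le CR^{(1/2-\alpha)\theta}=o(\eta^\theta).$$
Combine this with (7). For small $\eta$, with probability bounded below,
$$\|\varphi_z\|_1\le C,\quad \Big|\sum_{|x|\le R}\varphi_z(x)\Big|\ge c_0,\quad \|[K,1_R]\varphi_z\|\le\eta,\quad |\operatorname{Re}\sigma_z|\le W-\eta.$$
These conditions do not involve $V_0$.

Call the site $0$ *resonant* if they hold and, in addition, $|V_0-\operatorname{Re}\sigma_z|\le\eta$. This has probability at least $c_0\eta$. In that case $\eta\operatorname{Im}G(0,0)\ge c_0$, and $\xi=1_R\varphi_z$ satisfies
$$\|\xi\|_1\le C,\qquad \Big|\sum_x\xi(x)\Big|\ge c_0,\qquad \|(H-z)\xi\|\le C\eta.\tag{18}$$

Define resonance at other sites by translation, and let $\mathcal N$ count the resonant sites in an interval of length $R$. Then $\mathbb E\mathcal N\ge c_0$. Also $\mathcal N\le C\operatorname{tr}F$, where $F$ is the compression of $\eta\operatorname{Im}G$ to that interval. Since $0\le F\le1$, (F4) gives
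$$\mathbb E(\operatorname{tr}F)^2\le\mathbb E\operatorname{tr}F+\sum_{x\ne y}\mathbb E\det F|_{\{x,y\}}\le C.$$
Thus $\mathbb P(\mathcal N>0)\ge c_0$. So, with probability bounded below, any interval of length $3R$ supports a vector satisfying (18). The existence of such a vector depends only on the potential in that interval.

Let $\eta=2^{-k}$ and $N=\eta^{-1-\epsilon}$, with $\epsilon>0$ rational. The interval $[N,2N]$ contains of order $\eta^{-\epsilon}$ disjoint intervals of length $3R$. By independence and the Borel–Cantelli lemma, almost surely one of them supports such a $\xi$ for every large $k$.

This property does not involve $V_0$. By (8), it therefore holds almost surely at every eigenvalue $E_j$ with $A_j>0$. Indeed, (8) also shows that these eigenvalues almost surely belong to the set of energies considered above. By (10), we can fix such a $j$.

Put $z=E_j+i\eta$ and $\phi=-i\eta G\delta_0$. Then $|\phi|\le Q$, so $\phi\to\psi_j(0)\psi_j$ in $\ell^1$ as $\eta\to0$. Since $\xi(0)=0$ and $H$ is symmetric,
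$$\sum_y[(H-z)\xi](y)\,\phi(y)=0.\tag{19}$$

Let $x_0$ be in the support of $\xi$. For $x$ in that support and $|y|\le N/2$, the ratio $K(x-y)/K(x_0)$ is bounded. It tends to one for fixed $y$, because $R/N\to0$. The terms $|y|\le N/2$ of (19) therefore sum to
$$-K(x_0)\Big[\psi_j(0)\sum_y\psi_j(y)\sum_x\xi(x)+o(1)\Big],$$
whose modulus is at least $c_0N^{-\alpha}$. The remaining terms must cancel this. By (18) and the Cauchy–Schwarz inequality,
$$\|1_{|y|>N/2}\,\phi\|\ge c_0N^{-\alpha}/\eta.$$
Now (1) gives
$$\bar M(2/\eta)\ge\|X\phi\|^2\ge c_0N^{2-2\alpha}\eta^{-2}=c_0\,\eta^{-(4-2\alpha)+(2\alpha-2)\epsilon}.$$
Monotonicity of $T\bar M(T)$ extends this to all large $T$. Letting $\epsilon\to0$ proves (c). ∎

### 3.6. Small fractional exponents

*Proof of (d).* Suppose that $\bar M(T)<\infty$. Take $z=i\eta$ with $\eta\ge2/T$ so large that the Neumann series for $\psi=G\delta_0$ converges in $\ell^1$ and $\sum_x\psi(x)\ne0$.

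By (1), $X\psi\in\ell^2$. The equation $K\psi=(V-z)\psi-\delta_0$ then gives $XK\psi\in\ell^2$. In Fourier space, both $\hat\psi$ and $\omega\hat\psi$ have square-integrable derivatives, so $\omega'\hat\psi\in L^2$.

But $\hat\psi$ is continuous and nonzero at $k=0$, while $|\omega'(k)|\sim2s|k|^{2s-1}$ is not square integrable for $s\le1/4$. This is a contradiction. ∎

## 4. Conclusions

We have found the long-time behavior of the MSD in the fractional Anderson chain. The exponents do not depend on the disorder width:

| Fractional exponent | Single sample | Disorder average |
|---|---|---|
| $1/2<s<1$ | bounded | $C_*t^{(2-2s)/(1+2s)}$ |
| $1/4<s\le1/2$ | $T^{2-4s+o(1)}$ (time average) | $C_*t^{(2-2s)/(1+2s)}$ |
| $0<s\le1/4$ | infinite (time average) | infinite (time average) |

Both exponents increase as $s$ decreases, and both approach the diffusive value one as $s\to1/4$. Their difference has a simple interpretation. The average is dominated by rare samples in which a mode at the origin hybridizes fully with a partner at distance $t^{1/\alpha}$. In a typical sample, the nearest partner within energy $1/t$ lies at distance of order $t$, and it receives only a weight of order $t^2K(t)^2$.

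The change from saturation to growth reported in [3] agrees qualitatively with the single-sample threshold $s=1/2$. For $s>1/4$, however, there are no extended states on the infinite chain. For $s\le1/4$, the divergence of the MSD comes from the coupling tail alone and occurs for every realization, so it gives no evidence for extended states either. We have not determined the spectral type in that range, nor the shape of the hump seen on a finite chain at a finite time.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] Ó. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea and J. L. Varona, Adv. Math. **330**, 688 (2018).

[3] M. I. Molina, *A fractional Anderson model*, arXiv:2205.01268.

[4] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[5] M. Gebert and C. Rojas-Molina, J. Stat. Phys. **179**, 341 (2020).

[6] M. Disertori, R. Maturana Escobar and C. Rojas-Molina, J. Stat. Phys. **191**, 33 (2024).

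[7] M. Aloisio, C. R. de Oliveira, R. Matos, D. Oliveira and M. Pigossi, arXiv:2606.00650.

[8] H. Jiang and Y. Shi, arXiv:2612.05335.

[9] V. Jakšić and S. Molchanov, Rev. Math. Phys. **11**, 103 (1999).

[10] H. Jiang and Y. Shi, *All-disorder localization for the one-dimensional Anderson model with power-law hopping*, arXiv:2611.02724.

[11] N. F. Mott, Philos. Mag. **17**, 1259 (1968).

[12] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[13] S. Gopalakrishnan, Phys. Rev. B **96**, 054202 (2017).

[14] S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461 (1990); K. Gröchenig and A. Klotz, Math. Nachr. **287**, 917 (2014).

[15] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. **163**, 343 (2006).

[16] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[17] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[18] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).

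[19] M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994).

[20] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[21] A. Klein, O. Lenoble and P. Müller, Ann. of Math. **166**, 549 (2007).
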